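\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\hvt}{\hat\vartheta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal large-time estimates for the Dirichlet heat equation\\
and its kernel in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
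\maketitle

\begin{abstract}
We find the optimal rate at which solutions of the Dirichlet heat equation outside
a compact set of $\R^d$ approach their asymptotic profile, in the uniform and $L^1$
norms. The obstacle can be any nonpolar compact set, and no logarithmic Sobolev
inequality is assumed. For $d\ge3$ the uniform error is of order $t^{-(d+1)/2}$,
which for $d=3,4$ is smaller than conjectured by Ca\~nizo, G\'arriz and Quir\'os.
For $d=2$ we identify a profile that absorbs all the logarithmic corrections and
leaves an error of order $t^{-3/2}/\log t$. We also prove that, outside a Lipschitz
obstacle, the heat kernel is asymptotic to the Gaussian kernel times two survival
probabilities for Brownian motion with drift. This holds in relative error, with a
sharp rate, uniformly over all pairs of points of the domain.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

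\subsection{Precedents and informal discussion}

Let $d\ge2$, and let $K\subset\R^d$ be a nonpolar compact set whose complement
$\Omega=\R^d\setminus K$ is connected. We study
\begin{equation}\label{eq:heat}
\partial_tu=\Delta u\ \text{ in }(0,\infty)\times\Omega,\qquad
u=0\ \text{ on }(0,\infty)\times\partial\Omega,\qquad u(0,\cdot)=u_0 .
\end{equation}
By its solution we mean $u(t,x)=P_tu_0(x)=\int_\Omega p_\Omega(t,x,y)u_0(y)\dd y$,
where $p_\Omega$ is the Dirichlet heat kernel. We write
$\Gamma(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. The \emph{harmonic profile} $\phi$ is,
for $d\ge3$, the probability that Brownian motion never hits $K$. For $d=2$ it is
the Green function of $\Omega$ with pole at infinity, so that
$\phi(x)=\log(|x|/a)+O(1/|x|)$, where $a$ is the logarithmic capacity of $K$.
Since $P_t\phi=\phi$, the quantity $m_\phi=\int_\Omega u\phi$ does not depend on time.

\paragraph{Known bounds for kernels.}
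Two-sided Gaussian bounds for $p_\Omega$ are due to Grigor'yan and Saloff-Coste
\cite{GS}, Zhang \cite{Zh}, and Gyrya and Saloff-Coste \cite{GyS}. Bounds in the form
of a Gaussian times two survival probabilities go back to Varopoulos \cite{Va}.
All of these involve unspecified constants, also in the exponent.

\paragraph{Asymptotic results for kernels.}
Collet, Mart\'inez and San Mart\'in \cite{CMS} found the asymptotics of
$p_\Omega(t,x,y)$ for $x,y$ in compact sets. They observed that there
$p_\Omega/\Gamma(t,x-y)$ is equivalent to the product of the probabilities that
Brownian motions from $x$ and $y$ survive up to time $t$. Uchiyama \cite{U1}
obtained asymptotic formulas in the range $|x|,|y|=O(t)$, divided into several
regimes and mostly without rates. He noted that in the plane the product formula
extends to the diffusive scale but need not hold beyond it. For $|x|+|y|\gg t$ he
gave upper and lower bounds. We show that the product formula holds for \emph{all}
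$x$ and $y$ once the two motions are given the drifts $\pm(y-x)/t$.

\paragraph{Asymptotic results for solutions.}
Convergence to the asymptotic profile is studied in \cite{He,DR}. The closest work to
ours is that of Ca\~nizo, G\'arriz and Quir\'os \cite{CGQ}. They assume that
$\partial\Omega$ is $C^2$ and that a family of measures built from $\phi$ satisfies a
uniform logarithmic Sobolev inequality with some constant $\lambda<2$ (and
$\lambda<d-2$ if $d\ge3$). They verify this for certain deformations of a ball.
With $M_{1,\phi}=\int_\Omega(1+|y|)\phi\,|u_0|$, their Theorem 1.2 gives, for $u_0\ge0$,
\begin{align}
|u-m_\phi\phi\Gamma|&\le C\phi\,M_{1,\phi}\,t^{-\frac d2-\frac\lambda4},&&d\ge3,
\label{eq:cgq3}\\
\Big|u-\frac{4m_\phi\phi\Gamma}{(\log t)^2}\Big|
&\le\frac{C\phi}{t(\log t)^2}\Big(\frac{m_\phi}{\log t}+\frac{M_{1,\phi}}{t^{\lambda/4}}\Big),
&&d=2.\label{eq:cgq2}
\end{align}
(We quote the planar estimate in its form for a fixed position of the obstacle.) In
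\cite[Remark 1.4]{CGQ} they conjecture that the optimal rates in \eqref{eq:cgq3} are
$t^{-7/4}$ for $d=3$, $t^{-5/2}\log t$ for $d=4$, and $t^{-(d+1)/2}$ for $d\ge5$. We
remove both assumptions and prove that the optimal rate is $t^{-(d+1)/2}$ for every
$d\ge3$. In the plane we replace the logarithmic relative error by an algebraic one.
Their result for $d=1$ is unconditional, and we do not revisit it.

\subsection{Main uniform estimates}

\paragraph{Notation.}
We place the origin in $K$ and fix $R\ge1$ with $K\subset B_R$. Let $W$ be Brownian
motion with generator $\Delta$, started at $0$. Under $\PP^v_x$ we set
$X_s=x+vs+W_s$ and $T=\inf\{s>0:X_s\in K\}$. The survival probability
\[
S_v(t,x):=\PP_x^v(T>t)
\]
solves $\partial_tS=\Delta S+v\cdot\nabla S$ in $\Omega$, with initial value $1$ and
boundary value $0$. To allow rough obstacles we use the weights
\[
\vt(x):=\phi(x)+S_0(1,x),\qquad \hvt:=\min\{1,\vt\},\qquad
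M:=\int_\Omega(1+|y|)\,\hvt(y)\,|u_0(y)|\dd y .
\]
The datum $u_0$ may change sign, and may be a measure.

\begin{dfn}
The domain $\Omega$ is \emph{admissible} if for each $L>0$ there is $C>0$ such that
\begin{equation}\label{eq:adm}
C^{-1}e^{-C/s}\le\frac{p_\Omega(s,x,y)}{\phi(x)\phi(y)}\le Ce^{C/s}
\qquad\text{for }0<s\le1,\ x,y\in\Omega\cap B_L .
\end{equation}
\end{dfn}

Every exterior domain with Lipschitz boundary is admissible. Indeed, such a domain is
inner uniform. By \cite[Theorem 5.11]{GyS}, the quotient in \eqref{eq:adm} is then
bounded above and below by expressions of the form
\[
c_1\big[\mathcal V(x,\sqrt s)\,\mathcal V(y,\sqrt s)\big]^{-1/2}e^{-c_2d_\Omega(x,y)^2/s}.
\]
Here $d_\Omega$ is the inner distance, and $\mathcal V(x,r)$ is the measure of the inner
ball for $\phi^2\dd x$, which is doubling \cite{GyS}. On bounded sets $d_\Omega$ is
bounded, and $\mathcal V(x,\sqrt s)$ lies between a power of $s$ and a constant. This gives
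\eqref{eq:adm}. In admissible domains $\phi\le\vt\le C\phi$ (Lemma \ref{lem:short}),
and hence $M\le CM_{1,\phi}$.

For $d=2$, let $h(t,r)$ be the density of the time at which Brownian motion started at
radius $r>a$ hits the circle of radius $a$. In terms of the Bessel function $K_0$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-pt}h(t,r)\dd t=\frac{K_0(r\sqrt p)}{K_0(a\sqrt p)} .
\end{equation}
Our asymptotic profile is
\[
U(t,x):=\phi(x)\Gamma(t,x)\quad\text{if }d\ge3,\qquad
U(t,x):=\frac1{2\pi}\,h\big(t,ae^{\phi(x)}\big)\quad\text{if }d=2 .
\]

\begin{thm}[Uniform estimates of solutions]\label{thm:sol}
There is $C=C(d,K)$ such that the following holds whenever $M<\infty$, $t\ge6$ and
$x\in\Omega$.
\begin{enumerate}
\item[\rm(i)] In dimension $d\ge3$,
\[
|u(t,x)-m_\phi\phi(x)\Gamma(t,x)|\le CM\,\vt(x)\,t^{-\frac{d+1}2}.
\]
\item[\rm(ii)] In dimension $d=2$,
\[
|u(t,x)-m_\phi U(t,x)|\le\frac{CM\,\vt(x)}{t^{3/2}\log t}.
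\]
\end{enumerate}
If $\Omega$ is admissible, $\vt$ and $M$ can be replaced by $\phi$ and $M_{1,\phi}$.
For every $K$ these rates are optimal, and no other choice of $U$ improves them.
\end{thm}

For the kernel, the relevant rate is
\[
\eps(t):=\frac1{\log t}\ \ (d=2),\qquad \frac1{\sqrt t}\ \ (d=3),\qquad
\frac{\log t}t\ \ (d=4),\qquad \frac1t\ \ (d\ge5).
\]

\begin{thm}[Uniform estimates of the heat kernel]\label{thm:ker}
For $t\ge6$ and $x,y\in\Omega$, set $v=(y-x)/t$.
\begin{enumerate}
\item[\rm(i)] If $\Omega$ is admissible, there is $C=C(d,K)$ such that for all
$t\ge6$ and all $x,y\in\Omega$,
\[
\left|\frac{p_\Omega(t,x,y)}{\Gamma(t,x-y)\,S_v(t,x)\,S_{-v}(t,y)}-1\right|\le C\eps(t).
\]
\item[\rm(ii)] For every $K$, and with $C=C(d,R)$,
\[
\left|\frac{p_\Omega(t,x,y)}{\Gamma(t,x-y)}-S_v(t,x)S_{-v}(t,y)\right|\le C\eps(t).
\]
\item[\rm(iii)] If $K$ is the closed unit ball, then in no dimension can $\eps(t)$ be
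replaced by $o(\eps(t))$ in {\rm(i)} or {\rm(ii)}.
\end{enumerate}
\end{thm}

Part (i) allows both points to approach the boundary. It also allows $|x-y|\gg t$ with
the obstacle lying between $x$ and $y$, where $p_\Omega/\Gamma$ can be exponentially
small. When $|x-y|=o(t)$ the formula becomes explicit.

\begin{cor}\label{cor:explicit}
Let $\Omega$ be admissible and $t\ge6$. Put $k:=t^{-1/2}+|x-y|/t$ and
$\ell:=\log(1/k)$. Uniformly over $x,y\in\Omega$ with $k\le1/2$,
\[
\frac{p_\Omega(t,x,y)}{\Gamma(t,x-y)}=
\begin{cases}
\phi(x)\phi(y)\,\big(1+O(k)\big),&d\ge3,\\[4pt]
\min\big\{1,\frac{\phi(x)}\ell\big\}\min\big\{1,\frac{\phi(y)}\ell\big\}\,
\big(1+O(1/\ell)\big),&d=2.
\end{cases}
\]
\end{cor}

This unifies the regimes with $|x|,|y|=o(t)$ in \cite[Theorems 1 and 4]{U1} and gives
them a rate. In contrast with \cite[Corollary 1.9]{CGQ}, the rate does not involve an
exponent depending on $y$. We also recover the planar estimate of \cite{CGQ} at its endpoint.

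\begin{cor}\label{cor:plane}
If $d=2$, $\Omega$ is admissible and $u_0\ge0$, then \eqref{eq:cgq2} holds with
$\lambda=2$ for all $t\ge6$.
\end{cor}

\begin{rem}[Normalisations]
For admissible domains, a dilation replaces the threshold $6$ by any $t_0>1$. Theorem
\ref{thm:sol}(i) follows from the translation invariant bound \eqref{eq:kergauss}, so
it holds with the same constant wherever the origin is placed. The planar profile $U$
does not depend on the origin at all.
\end{rem}

\begin{rem}[Rough obstacles]
Theorem \ref{thm:ker}(i) needs some condition on $K$. Consider the centre $x$ of an
almost closed spherical cavity with first eigenvalue $\lambda_1$. There
$p_\Omega(t,x,x)$ and $S_0(t,x)$ both decay like $e^{-\lambda_1t}$ for a long time, so
$p_\Omega(t,x,x)$ is far larger than $S_0(t,x)^2$. An obstacle can have infinitely
many such cavities; this example is taken from \cite[Section 3.1]{U2}.
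\end{rem}

\subsection{Strategy and $L^1$ estimates}

\begin{thm}[$L^1$ estimates]\label{thm:L1}
In every dimension $d\ge2$ there is $C=C(d,K)$ such that
\[
\int_\Omega|u(t,x)-m_\phi U(t,x)|\dd x\le\frac{CM}{\sqrt t}\qquad\text{for all }t\ge6 .
\]
The rate is optimal for every $K$.
\end{thm}

We do not use entropies, and we leave open the questions on logarithmic Sobolev
constants raised in \cite{CGQ}. Our starting point is the fact, also used in \cite{U1},
that $p_\Omega/\Gamma$ is the probability that a Brownian bridge avoids $K$. The middle
third of the bridge rarely meets $K$. The two outer thirds are drifted motions coupled
through a Gaussian kernel. The Fourier transform decouples them, and the first-order
terms cancel by parity. To obtain a relative error for large drifts, we show that a
path conditioned to survive gets around the obstacle with a bounded displacement of $W$.

The planar profile is suggested by L\'evy's conformal invariance of Brownian motion.
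It solves the heat equation up to a small remainder, which we control by Duhamel's
formula. Hitting-time densities outside a general obstacle were analysed in \cite{U2},
with logarithmic errors when $d=2$.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} contains the estimates on survival probabilities.
Section \ref{sec:kernel} treats the kernel, Section \ref{sec:sol} treats solutions, and
Section \ref{sec:opt} proves all the optimality statements.

\section{Some preliminary estimates}\label{sec:prelim}

We write $f\lesssim g$ if $f\le Cg$ with $C=C(d,K)$, and $c$ denotes a small positive
constant. In Section \ref{sec:late} and Proposition \ref{prp:main} all constants depend
only on $d$ and $R$.

We use the following classical facts; see \cite{PS}. Under $\PP^0_x$, the process
$\phi(X_s)\one_{s<T}$ is a continuous martingale. We have $\phi\gtrsim1$ outside
$B_{2R}$. If $d\ge3$ then $1-\phi(x)\le(R/|x|)^{d-2}$, and if $d=2$ then
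$\phi(x)=\log(2+|x|)+O(1)$ in $\Omega$. Finally, the killed process with drift $v$ has
transition density
\begin{equation}\label{eq:girs}
p^v_\Omega(s,x,z)=e^{v\cdot(z-x)/2-|v|^2s/4}\,p_\Omega(s,x,z).
\end{equation}

\subsection{Late visits to the obstacle}\label{sec:late}

For $s\ge1$ define
\[
\eta_v(s):=\begin{cases}
s^{(1-d)/2},&|v|>1,\\
s^{1-d/2},&|v|\le1,\ d\ge3,\\[2pt]
\dfrac{\min\{1,(|v|\sqrt s)^{-1}\}}{\log(2+\min\{s,|v|^{-2}\})},&|v|\le1,\ d=2,
\end{cases}
\]
and put $\eta:=\eta_0$. Since $\sqrt r/\log(2+r)$ is comparable to an increasing
function, $\eta_v\lesssim\eta$ for all $v$. Also $\eta(t)\lesssim\eps(t)$ for $t\ge2$.

\begin{lem}\label{lem:window}
Let $s\ge1$ and $z,v\in\R^d$. Let $\sigma$ be a stopping time and
$E=\{s\le\sigma\le4s,\ |X_\sigma|\le R\}$. Then
\[
\EE^v_z\big[1+|W_\sigma|^2/s;\,E\big]\lesssim\eta_v(s).
\]
\end{lem}

\begin{proof}
Consider the weighted occupation time
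\[
\mathcal O=\int_s^{5s}\big(1+|z+vr|^2/s\big)\one_{|X_r|\le R+1}\dd r .
\]
The Gaussian density of $X_r$ gives
\[
\EE^v_z\,\mathcal O\lesssim s^{-d/2}\int_s^{5s}e^{-c|z+vr|^2/s}\dd r
\lesssim s^{1-d/2}\min\{1,(|v|\sqrt s)^{-1}\}.
\]
Let $\delta=1/(2|v|)$ if $|v|>1$, and $\delta=\min\{s,|v|^{-2}\}$ otherwise. Then
$\delta\le s$ and $|v|\delta\le\sqrt s$. Since $W_\sigma=X_\sigma-z-v\sigma$, on $E$ we
have $1+|W_\sigma|^2/s\lesssim1+|z+vr|^2/s$ for all $r\in[\sigma,\sigma+\delta]$. By the
strong Markov property,
\[
g\,\EE^v_z\big[1+|W_\sigma|^2/s;E\big]\lesssim\EE^v_z\,\mathcal O,\qquad
g:=\inf_{|w|\le R}\int_0^\delta\PP^v_w(|X_r|\le R+1)\dd r .
\]
The integrand in $g$ is $\gtrsim1$ for $r\le\frac12\min\{1,1/|v|\}$, and it is
$\gtrsim r^{-d/2}$ for $1\le r\le\delta$. Hence $g\gtrsim1/(1+|v|)$ in all cases, and
$g\gtrsim\log(2+\delta)$ if $d=2$ and $|v|\le1$.
\end{proof}

Set $\theta=0$ if $d\ge3$ and $\theta=1/4$ if $d=2$, and define
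\[
N_v(s,x):=\EE^v_x\big[1+|W_s|^2/s;\,T>s\big],\qquad
A_v(t,x):=S_v(t,x)+t^{-\theta}N_v(1,x).
\]
Note that $S_v\le N_v\le1+2d$. We omit $x$ and $v$ when they are fixed. The Markov
property at time $s\ge1$ and Lemma \ref{lem:window} give
\begin{equation}\label{eq:hazard}
S(2s)-S(4s)\lesssim\eta(s)S(s),\qquad
\EE\big[1+|W_T|^2/s;\,2s<T\le4s\big]\lesssim\eta(s)N(s).
\end{equation}
Let $q=2^{-1/4}$. Since $\eta(s)\to0$, there is $j_0=j_0(d,R)$ such that
$S(2^{j+1})-S(2^{j+2})\le q(1-q)S(2^j)$ for all $j\ge j_0$. Consequently,
\begin{equation}\label{eq:persist}
j\ge j_0\ \text{ and }\ S(2^{j+1})\ge qS(2^j)\quad\Longrightarrow\quad
S(2^{j+2})\ge qS(2^{j+1}).
\end{equation}

\begin{lem}\label{lem:moments}
For all $x\in\Omega$, $v\in\R^d$ and $t\ge2$,
\begin{gather}
N(s)\lesssim(t/s)^\theta A(t)\qquad\text{for }1\le s\le t,\label{eq:N}\\
\EE\big[T+|W_T|^2;\,1<T\le t\big]\lesssim t\,\eps(t)A(t),\label{eq:m2}\\
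\EE\big[|W_T|;\,1<T\le t\big]\lesssim
\begin{cases}\sqrt{t\,\eps(t)}\,A(t),&d\ge3,\\ \sqrt t\,\eps(t)A(t),&d=2.\end{cases}
\label{eq:m1}
\end{gather}
\end{lem}

\begin{proof}
We first show that $s^\theta S(s)\lesssim t^\theta A(t)$ for $1\le s\le t$. For $d\ge3$
this is clear. For $d=2$, \eqref{eq:persist} says that the sequence
$(2^{j/4}S(2^j))_{j\ge j_0}$ never decreases after its first nondecreasing step. Its
maximum over an interval of indices is therefore attained at an endpoint. As $S$ is
nonincreasing, it follows that $s^{1/4}S(s)\lesssim S(1)+t^{1/4}S(t)$.

Optional stopping gives
\begin{equation}\label{eq:opt}
\EE\big[|W_{s\wedge T}|^2;T>1\big]=\EE\big[|W_1|^2;T>1\big]+2d\int_1^sS(r)\dd r,
\end{equation}
and \eqref{eq:N} follows.

By \eqref{eq:opt} with $s=2$, the event $\{1<T\le2\}$ contributes $O(N(1))$ to
\eqref{eq:m2} and \eqref{eq:m1}. This is acceptable, since $N(1)\le t^\theta A(t)$. By
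\eqref{eq:hazard} and \eqref{eq:N}, the rest of \eqref{eq:m2} is at most a constant times
\[
A(t)\sum_{s=2^j\le t}s\,\eta(s)(t/s)^\theta\lesssim t\,\eps(t)A(t).
\]
For $d=2$, the same sum with $\sqrt s$ in place of the factor $s$ gives \eqref{eq:m1}.
For $d\ge3$, \eqref{eq:m1} follows from \eqref{eq:m2}, the Cauchy--Schwarz inequality
and $S(1)\le A(t)$.
\end{proof}

\begin{lem}\label{lem:escape}
There is $L_1\ge2R$ with the following properties.
\begin{enumerate}
\item[\rm(i)] If $|v|\le1$ and $|z|\ge L_1$, then $S_v(t,z)\gtrsim t^{-\theta}$ for all $t\ge1$.
\item[\rm(ii)] If $|v|>1$, then $S_v(\infty,z)\ge1/2$ whenever $z\cdot v/|v|\ge R+1$,
and also whenever $z\cdot n\ge L_1$ for some unit vector $n\perp v$.
\end{enumerate}
\end{lem}

\begin{proof}
If $z\cdot v/|v|\ge R+1$, the component of $X$ along $v$ must drop by $1$ in order to
reach $K$. This has probability $e^{-|v|}<1/2$.

In the other cases, for each fixed $s_1$ the probability $\PP^v_z(T\le s_1)$ tends to
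$0$ as $L_1\to\infty$, uniformly in $v$ and $z$. If $d\ge3$ or $|v|>1$, then
$\eta_v(s)\le s^{-1/2}$. Summing Lemma \ref{lem:window} over dyadic intervals, we get
$\PP^v_z(s_1<T<\infty)\le1/4$ for a large fixed $s_1$, and the claim follows. If $d=2$
and $|v|\le1$, choose $L_1$ so that $S_v(2^{j_0+1},z)\ge q$. Then \eqref{eq:persist}
gives $S_v(2^j,z)\ge q^{j-j_0}$ for all $j>j_0$.
\end{proof}

\subsection{Short times near the boundary}

\begin{lem}\label{lem:short}
For each $L\ge R$ there is $C=C(d,K,L)$ such that, if $0<s\le1$, $|x|\le L$ and
$|v|s\le L+1$, then
\begin{equation}\label{eq:short}
\EE^v_x\big[e^{|W_s|^2/16s};\,T>s\big]\le Ce^{C/s}\big(S_0(s,x)+\phi(x)\big).
\end{equation}
If $\Omega$ is admissible, then moreover $S_0(s,x)\le Ce^{C/s}\phi(x)$. In particular,
$\vt\lesssim\phi$ in $\Omega$.
\end{lem}

\begin{proof}
By \eqref{eq:girs} and Young's inequality, the left-hand side of \eqref{eq:short} is at
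most
\[
e^{C|v|^2s}\,\EE^0_x\big[e^{|W_s|^2/10s};T>s\big],
\]
and $|v|^2s\le C/s$. Let $\sigma$ be the exit time from $B_{2L}$. Stopping the
martingale $\phi(X_r)\one_{r<T}$ at $\sigma$ gives $\PP^0_x(\sigma<T)\lesssim\phi(x)$.

On $\{\sigma>s\}$ we have $|W_s|\le3L$, so this event contributes at most
$e^{C/s}S_0(s,x)$. On $\{\sigma\le s\}$ we have $|W_s|^2\le C+2|W_s-W_\sigma|^2$. Since
$\EE\,e^{|W_r|^2/5s}\le C$ for $r\le s$, this event contributes at most
$Ce^{C/s}\PP^0_x(\sigma<T)$. This proves \eqref{eq:short}.

For the last assertion, combine \eqref{eq:adm} with
\[
S_0(s,x)\le\PP^0_x(\sigma<T)+\int_{\Omega\cap B_{2L}}p_\Omega(s,x,y)\dd y .\qedhere
\]
\end{proof}

The left-hand side of \eqref{eq:short} is bounded for all $x$, $v$ and $s$. Hence, for
every $K$,
\begin{equation}\label{eq:N1}
N_v(1,x)\lesssim\EE^v_x\big[e^{|W_1|^2/16};T>1\big]\lesssim\hvt(x)
\qquad\text{for }|v|\le1,\ x\in\Omega .
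\end{equation}
Next, we have
\[
p_\Omega(t,x,y)\le\iint p_\Omega(1,x,z)\Gamma(t-2,z-z')p_\Omega(1,y,z')\dd z\dd z'
\]
and $|z-z'|^2\ge\frac13|x-y|^2-|z-x|^2-|z'-y|^2$. Together with \eqref{eq:N1}, these give
\begin{equation}\label{eq:gauss}
p_\Omega(t,x,y)\lesssim\hvt(x)\hvt(y)\Gamma(3t,x-y)\qquad\text{for }t\ge4 .
\end{equation}

\section{Estimates of the heat kernel}\label{sec:kernel}

\subsection{Factorisation for an arbitrary obstacle}

Since $A_v\lesssim1$, the next result contains Theorem \ref{thm:ker}(ii).

\begin{prp}\label{prp:main}
For all $t\ge6$ and $x,y\in\Omega$, with $v=(y-x)/t$,
\[
\left|\frac{p_\Omega(t,x,y)}{\Gamma(t,x-y)}-S_v(t,x)S_{-v}(t,y)\right|
\lesssim\eps(t)\,A_v(t,x)A_{-v}(t,y).
\]
\end{prp}

\begin{proof}
Unprimed quantities refer to $\PP_x^v$, and primed ones to an independent process with
law $\PP_y^{-v}$. We write $A=A(t)$, $\eps=\eps(t)$ and $\tau=t/3$.

Let $\QQ$ be the law of the bridge from $x$ to $y$ of duration $t$. It avoids $K$ with
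probability $p_\Omega(t,x,y)/\Gamma(t,x-y)$. On the time interval $[0,r]$, $r<t$, its
density with respect to $\PP^v_x$ is
\begin{equation}\label{eq:density}
D_r=\frac{\Gamma(t-r,W_r)}{\Gamma(t,0)}\le\Big(\frac t{t-r}\Big)^{d/2}.
\end{equation}
For $r<t/2$, let $E_r$ be the event that the bridge avoids $K$ during
$[0,r]\cup[t-r,t]$. Then
\[
\QQ(E_r)\,\Gamma(t,x-y)=\iint p_\Omega(r,x,z)\Gamma(t-2r,z-z')p_\Omega(r,y,z')\dd z\dd z'.
\]
Insert the drift in each of the three factors, as in \eqref{eq:girs}. The exponentials
multiply to $e^{-|v|^2t/4}=\Gamma(t,x-y)/\Gamma(t,0)$, so
\begin{equation}\label{eq:ends}
\QQ(E_r)=\frac1{\Gamma(t,0)}\,\EE\big[\Gamma(t-2r,W_r-W'_r);\,T>r,\ T'>r\big].
\end{equation}

\medskip\noindent\emph{Step 1: the middle third.}
By \eqref{eq:ends} and \eqref{eq:N}, $\QQ(E_{t/6})\lesssim S(t/6)S'(t/6)\lesssim AA'$.
Given the first and last sixths of the path, the rest is a bridge of duration $2t/3$.
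The interval $[\tau,2\tau]$ corresponds to its times $[t/6,t/2]$. Apply
\eqref{eq:density} to that bridge, and then Lemma \ref{lem:window}, which is uniform in
the starting point and the drift. The conditional probability of meeting $K$ during
$[\tau,2\tau]$ is thus $O(\eta(t))$. Using also \eqref{eq:hazard} and \eqref{eq:N}, we get
\begin{equation}\label{eq:middle}
0\le\QQ(E_\tau)-\frac{p_\Omega(t,x,y)}{\Gamma(t,x-y)}\lesssim\eta(t)AA',\qquad
0\le S(\tau)-S(t)\lesssim\eta(t)A,
\end{equation}
and the same bound for $S'$. It remains to prove that
$\QQ(E_\tau)=S(\tau)S'(\tau)+O(\eps AA')$.

\medskip\noindent\emph{Step 2: decoupling.}
For $\xi\in\R^d$, consider the martingale $Y_s=e^{i\xi\cdot W_s+s|\xi|^2}$, and put
$f(\xi)=\EE[Y_\tau;T>\tau]$. Writing $\Gamma(\tau,\cdot)$ in \eqref{eq:ends} as a Fourier
integral, we obtain
\begin{equation}\label{eq:fourier}
\QQ(E_\tau)=\int_{\R^d}f(\xi)\overline{f'(\xi)}\,\nu(\mathrm d\xi),\qquad
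\nu(\mathrm d\xi):=\frac{e^{-t|\xi|^2}\dd\xi}{(2\pi)^d\,\Gamma(t,0)} .
\end{equation}
Here $\nu$ is a centred Gaussian probability measure.

The martingale $Z_s=Y_s-1-i\xi\cdot W_s$ satisfies
$|Z_s|\le|\xi|^2(s+|W_s|^2)e^{s|\xi|^2}$. We have
$f(\xi)=S(\tau)+i\xi\cdot b+\mathcal R(\xi)$, where, by optional stopping,
\begin{align*}
b&:=\EE[W_\tau;T>\tau]=\EE[W_1;T>1]-\EE[W_T;1<T\le\tau],\\
\mathcal R(\xi)&:=\EE[Z_\tau;T>\tau]=\EE[Z_1;T>1]-\EE[Z_T;1<T\le\tau].
\end{align*}
Lemma \ref{lem:moments} gives
\begin{equation}\label{eq:bR}
|b|\lesssim\sqrt{t\eps}\,A,\qquad
|\mathcal R(\xi)|\lesssim t|\xi|^2e^{\tau|\xi|^2}\eps A,\qquad
|f(\xi)|\lesssim e^{\tau|\xi|^2}A .
\end{equation}
The terms of $f\overline{f'}$ that are linear in $\xi$ integrate to zero. Therefore
\[
\QQ(E_\tau)-S(\tau)S'(\tau)=\frac{b\cdot b'}{2t}
+\int\Big(\mathcal R\,\overline{f'}+\big(S(\tau)+i\xi\cdot b\big)\overline{\mathcal R'}\Big)\dd\nu .
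\]
By \eqref{eq:bR}, and since $2\tau<t$, the right-hand side is $O(\eps AA')$.
\end{proof}

\subsection{Relative error in admissible domains}

Theorem \ref{thm:ker}(i) follows from Proposition \ref{prp:main} and the following
estimate, whose point is its uniformity in $v$.

\begin{prp}\label{prp:rel}
If $\Omega$ is admissible, then $A_v(t,x)\lesssim S_v(t,x)$ for all $t\ge1$,
$x\in\Omega$ and $v\in\R^d$.
\end{prp}

\begin{proof}
Write $\hat\phi=\min\{1,\phi\}$. We must show that $t^{-\theta}N_v(1,x)\lesssim S_v(t,x)$.

\medskip\noindent\emph{Step 1: $|v|\le1$.}
By \eqref{eq:N1}, $N_v(1,x)\lesssim\hat\phi(x)$. If $|x|\ge L_1$, we conclude by Lemma
\ref{lem:escape}(i). If $|x|<L_1$, that lemma, \eqref{eq:girs} and \eqref{eq:adm} give
\[
S_v(t,x)\ge\int_{L_1\le|z|\le L_1+1}p^v_\Omega(1,x,z)S_v(t,z)\dd z\gtrsim t^{-\theta}\phi(x).
\]

\medskip\noindent\emph{Step 2: crude bounds for $|v|>1$.}
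Put $e=v/|v|$, $s=\min\{1,(1+|x|)/|v|\}$ and $L_0=4(L_1+R+2)$. We claim that there are
constants $C_1,C_2$ such that
\begin{equation}\label{eq:crude}
S_v(\infty,x)\gtrsim e^{-C_1/s}\hat\phi(x),\qquad
\EE^v_x\big[e^{|W_s|^2/16s};T>s\big]\lesssim e^{C_2/s}\hat\phi(x).
\end{equation}
The second bound is Lemma \ref{lem:short} if $|x|\le L_0$, and is trivial otherwise.

For the first, suppose that $|x|\le L_0$, so that $|v|\lesssim1/s$. By \eqref{eq:girs}
and \eqref{eq:adm}, $p^v_\Omega(s,x,z)\gtrsim e^{-C/s}\phi(x)$ for $z$ in the unit ball
centred at $(R+2)e$. Lemma \ref{lem:escape}(ii) applies to all such $z$, and the bound follows.

If $|x|>L_0$, choose a unit vector $n\perp v$ with $n\cdot x\ge0$, and let $s'=s/8$.
Consider the event that, during $[0,s']$, $W$ stays within distance $1$ of the path
$r\mapsto(r/s')(L_1+1)n$. By the Cameron--Martin formula, its probability is
$\gtrsim e^{-C/s}$. Since $|v|s'\le|x|/4$, on this event $|X_r|\ge\frac34|x|-L_1-2>R$
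for $r\le s'$. Moreover $X_{s'}\cdot n\ge L_1$, so Lemma \ref{lem:escape}(ii) applies
again. This proves \eqref{eq:crude}.

\medskip\noindent\emph{Step 3: conclusion for $|v|>1$.}
We show that $N_v(1,x)\lesssim S_v(\infty,x)$. For any $r\le1$, the Markov property gives
\begin{equation}\label{eq:Nr}
N_v(1,x)\lesssim\EE^v_x\big[1+|W_r|^2;T>r\big].
\end{equation}
Fix $\Lambda=\max\{R+1,\,96(C_1+C_2)\}$. If $3\Lambda s>1$, we conclude from
\eqref{eq:crude} and \eqref{eq:Nr} with $r=s$.

Otherwise take $r=3\Lambda s$, and note that now $|v|s=1+|x|$. On $\{|W_r|\le\Lambda\}$
we have
\[
X_r\cdot e\ge-|x|+3\Lambda(1+|x|)-\Lambda\ge R+1 .
\]
By Lemma \ref{lem:escape}(ii), this event contributes at most
$2(1+\Lambda^2)S_v(\infty,x)$ to the expectation in \eqref{eq:Nr}.

On $\{|W_r|>\Lambda\}$ we have
\[
1+|W_r|^2\lesssim e^{|W_r|^2/32r}\le e^{-\Lambda/96s}\,e^{|W_r|^2/16r},\qquad
\frac{|W_r|^2}r\le\frac{|W_s|^2}s+\frac{|W_r-W_s|^2}{r-s}.
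\]
By independence of increments and \eqref{eq:crude}, the contribution of this event is
\[
\lesssim e^{(C_2-\Lambda/96)/s}\hat\phi(x)\le e^{-C_1/s}\hat\phi(x)\lesssim S_v(\infty,x).\qedhere
\]
\end{proof}

\subsection{Survival probabilities for small drifts}

Corollary \ref{cor:explicit} is immediate from Theorem \ref{thm:ker}(i) and the next
lemma, which holds for every $K$.

\begin{lem}\label{lem:explicit}
Suppose that $k:=t^{-1/2}+|v|\le1/2$. Put $\ell=\log(1/k)$,
$\phi_\ell=\min\{1,\phi/\ell\}$ and $\vt_\ell=\min\{1,\vt/\ell\}$. For all $x\in\Omega$,
\[
|S_v(t,x)-\phi(x)|\lesssim k\,\vt(x)\quad\text{if }d\ge3,\qquad
|S_v(t,x)-\phi_\ell(x)|\lesssim\vt_\ell(x)/\ell\quad\text{if }d=2 .
\]
\end{lem}

\begin{proof}
Let $s=k^{-2}\in[4,t]$. Then $\eps(s)\lesssim k$ if $d\ge3$, and $\eps(s)\lesssim1/\ell$
if $d=2$. We first prove the estimates with $S_v(s,x)$ in place of $S_v(t,x)$.

\medskip\noindent\emph{Step 1: $|x|\ge4R\sqrt s$.}
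On $\{T\le s\}$ we have $|W_T|\ge\sqrt s$. Doob's inequality for $T\le1$, and
\eqref{eq:m2} for $T>1$, give $S_v(s,x)=1-O(\eps(s))$. This suffices. Indeed, in this
region $\phi=1-O(k)$ and $\vt\gtrsim1$ if $d\ge3$, while $\phi_\ell=1-O(1/\ell)$ and
$\vt_\ell\gtrsim1$ if $d=2$.

\medskip\noindent\emph{Step 2: $|x|<4R\sqrt s$.}
Under $\PP^0_x$, the process $Y_r=e^{v\cdot W_r/2-|v|^2r/4}$ is a martingale. By \eqref{eq:girs},
\[
S_v(s)-S_0(s)=\EE^0_x[Y_1-1;T>1]-\EE^0_x[Y_T-1;1<T\le s].
\]
The first term is $O(k\hvt)$ by \eqref{eq:N1}. In the second,
$|W_T|\le|x|+R\lesssim1/k$, so $|Y_T-1|\lesssim k|W_T|+k^2T$.

If $d\ge3$, then $(|x|+R)\,\PP^0_x(1<T<\infty)\lesssim\vt(x)$. With \eqref{eq:m2} this
gives $|S_v(s)-S_0(s)|\lesssim k\vt$. Summing \eqref{eq:hazard} gives
$0\le S_0(s)-\phi\lesssim\eta(s)\vt\le k\vt$, as required.

If $d=2$, then \eqref{eq:m2} and \eqref{eq:m1} give
\begin{equation}\label{eq:vzero}
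|S_v(s)-S_0(s)|\lesssim k\hvt+A_0(s)/\ell .
\end{equation}
We have $\phi(x)=\EE^0_x[\phi(X_s);T>s]$ and $\ell=\log\sqrt s$. Also, for every $z$,
\[
\EE^0_z\big|\log\big((2+|X_{s/2}|)/\sqrt s\,\big)\big|\lesssim1+|z|/\sqrt s .
\]
The Markov property at time $s/2$, \eqref{eq:N} and \eqref{eq:N1} therefore yield
\[
|\phi-\ell S_0(s)|\lesssim N_0(s/2)\lesssim A_0(s)\lesssim S_0(s)+s^{-1/4}\vt .
\]
It follows that $S_0(s)\lesssim\vt/\ell$. For large $\ell$ this is seen by absorbing the
term $S_0(s)$, and for bounded $\ell$ from $S_0(s)\le\vt$. Hence
$A_0(s)\lesssim\vt/\ell$ and $S_0(s)=\phi/\ell+O(\vt/\ell^2)$. In this region
$\phi\le\ell+C$, so $\vt/\ell\lesssim\vt_\ell$ and $\phi/\ell=\phi_\ell+O(\vt_\ell/\ell)$.
We conclude by \eqref{eq:vzero}.

\medskip\noindent\emph{Step 3: from time $s$ to time $t$.}
By the Markov property at time $s/2$ and Lemma \ref{lem:window},
\[
0\le S_v(s)-S_v(t)\lesssim S_v(s/2)\sum_{j\ge-1,\ 2^js\le t}\eta_v(2^js).
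\]
If $d\ge3$, the sum is $O(k)$, and $S_v(s/2)\lesssim\vt$ by \eqref{eq:N1}. If $d=2$, the
sum is $O(1/\ell)$, because $\frac14\min\{t,|v|^{-2}\}\le s\le|v|^{-2}$. In this case
$S_v(s/2)\lesssim A_v(s)\lesssim\vt_\ell$ by \eqref{eq:N}, \eqref{eq:N1} and the previous steps.
\end{proof}

In particular, for $d=2$ and $t\ge2$,
\begin{equation}\label{eq:sup2}
p_\Omega(t,x,y)\le S_0(t/2,x)\,\Gamma(t/2,0)\lesssim\frac{\vt(x)}{t\log t}.
\end{equation}

\section{$L^1$ and uniform estimates of solutions}\label{sec:sol}

\subsection{Convergence in dimension $d\ge3$}

Let $t\ge6$ and $k=t^{-1/2}+|x-y|/t$. We claim that
\[
|p_\Omega(t,x,y)-\phi(x)\phi(y)\Gamma(t,x-y)|\lesssim k\,\vt(x)\vt(y)\Gamma(3t,x-y).
\]
For $k\le1/2$ this follows from Proposition \ref{prp:main}, \eqref{eq:N1} and Lemma
\ref{lem:explicit}. For $k>1/2$ it follows from \eqref{eq:gauss}. Absorbing
$|x-y|/\sqrt t$ into the Gaussian, we obtain, for all $x,y\in\Omega$,
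\begin{equation}\label{eq:kergauss}
|p_\Omega(t,x,y)-\phi(x)\phi(y)\Gamma(t,x-y)|\lesssim
\frac{\vt(x)\vt(y)}{\sqrt t}\,\Gamma(4t,x-y).
\end{equation}
The function $\Gamma(t,\cdot-y)-\Gamma(t,\cdot)$ is $O(|y|t^{-(d+1)/2})$ in $L^\infty$
and $O(|y|t^{-1/2})$ in $L^1$. Integrating against $u_0$ proves the estimates in
Theorems \ref{thm:sol} and \ref{thm:L1} for $d\ge3$. \qed

\subsection{Convergence in dimension $d=2$}

We use a standard consequence of the bound $p_D\le\Gamma$ (see \cite{Da} or
\cite[Chapter 6]{Ou}): for every open set $D\subset\R^2$,
\begin{equation}\label{eq:davies}
|\partial_tp_D(t,x,y)|\le Ct^{-2}e^{-c|x-y|^2/t}.
\end{equation}

\begin{lem}[Data with zero harmonic mass]\label{lem:zero}
If $\int_\Omega f\phi=0$, then for all $t\ge0$,
\[
\|P_tf\|_1\lesssim(1+t)^{-1/2}\int_\Omega(1+|y|)|f(y)|\dd y .
\]
\end{lem}

\begin{proof}
We may assume that $\rho:=\sqrt t\ge8R$. Let $|g|\le1$ and $w=P_tg$. By duality, it is
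enough to find $\kappa\in\R$ such that
\begin{equation}\label{eq:flat}
|w(y)-\kappa\phi(y)|\lesssim(1+|y|)/\rho\qquad\text{for all }y\in\Omega .
\end{equation}
We have $|w|\le1$, and $|\Delta w|\lesssim\rho^{-2}$ by \eqref{eq:davies}. Let $\zeta$
solve $\Delta\zeta=\one_\Omega\Delta w$ in the whole disc $B_\rho$, with $\zeta=w$ on
$\partial B_\rho$. Then $|\zeta|\lesssim1$ in $B_\rho$ and $|\nabla\zeta|\lesssim1/\rho$
in $B_{\rho/2}$. Hence $|\zeta(y)-\zeta(0)|\lesssim|y|/\rho$ in $B_\rho$.

Take $\kappa=\zeta(0)/\log(\rho/a)$, recalling that $a\le R$. The function
$w-\zeta+\zeta(0)-\kappa\phi$ is bounded and harmonic in $\Omega\cap B_\rho$. Its boundary
values are $O(1/\rho)$ on $\partial B_\rho$ and at the regular points of
$\partial\Omega$. The irregular points form a polar set, so the function is $O(1/\rho)$
everywhere by the maximum principle. This proves \eqref{eq:flat} in $B_\rho$. For
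$|y|\ge\rho$, both $w(y)$ and $\kappa\phi(y)$ are $O(|y|/\rho)$.
\end{proof}

The next lemma shows that a slight renormalisation of $U$ is an approximate solution
with constant harmonic mass. We abbreviate $\mathsf L(t)=\log(2t)$ and
\[
\omega_t(x)=\phi(x)(1+|x|)^{-2}e^{-c|x|^2/t},\qquad
\omega_*=\phi\,|\nabla\phi|^2\one_{\Omega\cap B_{2R}} .
\]
The extension of $\phi$ by zero agrees almost everywhere with a locally bounded
subharmonic function. It therefore belongs to $H^1_{\rm loc}(\R^2)$, and $\omega_*\in L^1$.
Moreover,
\begin{equation}\label{eq:omegastar}
\int_0^\infty P_r\omega_*\dd r\lesssim\phi .
\end{equation}
To see this, define $g$ by $g(0)=g'(0)=0$ and $g''(s)=se^{-s}$, so that $0\le g(s)\le s$.
It\^o's formula and Fatou's lemma give
$\int_0^tP_r(g''(\phi)|\nabla\phi|^2)\dd r\le P_t\phi=\phi$.

\begin{lem}[The planar profile]\label{lem:profile}
For $t\ge1$ let $\mu(t)=\int_\Omega U(t)\phi$ and $V=U/\mu$. Then
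\begin{equation}\label{eq:Ubound}
0<U(t,x)\lesssim t^{-1}\phi(x)e^{-c|x|^2/t},\qquad |\mu(t)-1|\lesssim t^{-1}\mathsf L(t)^3,
\qquad \mu(t)\gtrsim1 .
\end{equation}
For $1\le t_0\le t$ we have
\begin{equation}\label{eq:duhamel}
V(t)=P_{t-t_0}V(t_0)+\int_{t_0}^tP_{t-s}G(s)\dd s,
\end{equation}
where $\int_\Omega G(s)\phi=0$ and
\begin{equation}\label{eq:G}
|G(s,x)|\lesssim s^{-2}\big(\omega_s(x)+\omega_*(x)\big)+s^{-3}\mathsf L(s)^3\phi(x)e^{-c|x|^2/s}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the disc.}
The function $h(t,|z|)$ is the time derivative of a hitting probability, and it solves
the Dirichlet heat equation in $\{|z|>a\}$. Local parabolic estimates for that hitting
probability give $h(1/4,r)\lesssim e^{-cr^2}$. The Gaussian bound on the kernel and
\eqref{eq:davies} then give $|\partial_t^jh|\lesssim t^{-1-j}e^{-cr^2/t}$ for $t\ge1/2$
and $j=0,1$. Adding the boundary gradient estimate at $r=a$, we get
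\begin{equation}\label{eq:h}
|\partial_t^jh(t,r)|\lesssim t^{-1-j}\log(r/a)\,e^{-cr^2/t}\qquad\text{for }t\ge1,\ j=0,1 .
\end{equation}
Next, \eqref{eq:laplace} and Green's formula show that
$\int_{|z|>a}h(t,|z|)\log(|z|/a)\dd z$ has Laplace transform $2\pi/p$. This integral
therefore equals $2\pi$ for all $t$.

\medskip\noindent\emph{Step 2: the remainder.}
Put $\varrho=ae^\phi$, which is comparable to $1+|x|$, and $J=\varrho^2|\nabla\phi|^2$.
The first bound in \eqref{eq:Ubound} follows from \eqref{eq:h}. In the variable
$\phi=\log(r/a)$, the radial heat equation reads $r^2\partial_th=\partial_\phi^2h$. Since
$\phi$ is harmonic, it follows that $\Delta U=J\,\partial_tU$. Thus
\[
\partial_tU-\Delta U=F:=(1-J)\,\partial_tU .
\]
Identify $\R^2$ with $\mathbb C$. Outside $B_R$ we have $\varrho=|\Phi|$, where $\Phi$ is
holomorphic and $\Phi(z)=z+c_0+O(1/z)$. Hence $J=|\Phi'|^2=1+O(|x|^{-2})$ for
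$|x|\ge2R$. By \eqref{eq:h},
\[
|F(t)|\lesssim t^{-2}(\omega_t+\omega_*).
\]
Apply It\^o's formula to $U(t-r,X_r)$ for $r<\min\{T,t-t_0\}$. This process is bounded
and tends to $0$ as $r\uparrow T$, and its drift is integrable by \eqref{eq:omegastar}.
We obtain \eqref{eq:duhamel} with $(U,F)$ in place of $(V,G)$.

\medskip\noindent\emph{Step 3: the harmonic mass.}
Testing this identity against $\phi$ gives
$\mu'(t)=\int_\Omega F(t)\phi=O(t^{-2}\mathsf L(t)^3)$. We claim that $\mu(t)\to1$. By
\eqref{eq:Ubound}, $\int_\Omega U\phi\,(1-J)\to0$, and bounded sets contribute $O(1/t)$
to $\int_\Omega U\phi J$. Near infinity, $\Phi$ is injective with Jacobian $J$. Changing
variables and using Step 1, we find that $\int_\Omega U\phi J\to1$, which proves the claim.

Integrating $\mu'$ from $t$ to $\infty$ gives the bound on $\mu-1$. As $\mu$ is continuous
and positive, $\mu\gtrsim1$. Finally, \eqref{eq:duhamel} holds with
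$G=F/\mu-\mu'U/\mu^2$, which has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1} for $d=2$]
We have $|m_\phi|\lesssim M$, and $\int_\Omega(1+|x|)|u(1,x)|\dd x\lesssim M$ by
\eqref{eq:N1}. By \eqref{eq:duhamel}, $w:=u-m_\phi V$ satisfies
\begin{equation}\label{eq:w}
w(t)=P_{t-t_0}w(t_0)-m_\phi\int_{t_0}^tP_{t-s}G(s)\dd s .
\end{equation}
Both $w(1)$ and $G(s)$ have zero harmonic mass. By \eqref{eq:G},
$\int_\Omega(1+|x|)|G(s)|\lesssim s^{-3/2}\mathsf L(s)^4$. Taking $t_0=1$ and using Lemma
\ref{lem:zero}, we get for $t\ge1$
\begin{equation}\label{eq:wL1}
\|w(t)\|_1\lesssim\frac M{\sqrt t}+M\int_1^t\frac{\mathsf L(s)^4}{s^{3/2}\sqrt{1+t-s}}\dd s
\lesssim\frac M{\sqrt t}.
\end{equation}
It remains to note that $\|U(t)-V(t)\|_1\lesssim t^{-1}\mathsf L(t)^4$ by \eqref{eq:Ubound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol} for $d=2$]
Take $t_0=t/2$ in \eqref{eq:w}. By \eqref{eq:sup2} and \eqref{eq:wL1}, the first term is
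$O(M\vt\,t^{-3/2}/\log t)$. For $t/2\le s\le t$, \eqref{eq:G} gives
\[
|G(s)|\lesssim t^{-2}(\omega_t+\omega_*)+t^{-3}\mathsf L(t)^3\phi .
\]
We have $P_r\omega_t\le P_r\phi=\phi$ for all $r$. For $r\ge2$, \eqref{eq:sup2} gives
$P_r\omega_t\lesssim\vt\,r^{-1}\|\omega_t\|_1\lesssim\vt\,r^{-1}\mathsf L(t)^2$. Together
with \eqref{eq:omegastar}, these bounds yield
\[
\int_{t/2}^tP_{t-s}|G(s)|\dd s\lesssim\vt\,t^{-2}\mathsf L(t)^3 .
\]
By \eqref{eq:Ubound}, $|U-V|$ satisfies the same bound. Both errors are
$O(\vt\,t^{-3/2}/\log t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
For bounded $t$ the estimate is immediate from Theorem \ref{thm:sol} and
\eqref{eq:Ubound}, so let $t$ be large. We first show that
\begin{equation}\label{eq:Ugauss}
U(t,x)=\frac{4\phi(x)\Gamma(t,x)}{(\log t)^2}+O\Big(\frac{\phi(x)}{t(\log t)^3}\Big).
\end{equation}
For $|x|>\sqrt t\log t$, both $U$ and $\phi\Gamma$ are $O(\phi\,t^{-2})$. For
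$|x|\le\sqrt t\log t$, fix $y_0\in\Omega$. Theorem \ref{thm:sol} with $u_0=\delta_{y_0}$
gives $U(t,x)=p_\Omega(t,x,y_0)/\phi(y_0)+O(\phi(x)t^{-3/2})$. Put
$\beta=\log(2+|x|/\sqrt t)$. In Corollary \ref{cor:explicit} we have
$\ell=\frac12\log t+O(\beta)$ and $\phi(x)\le\ell+O(\beta)$. Hence
\[
\frac{p_\Omega(t,x,y_0)}{\phi(y_0)}=\frac{4\phi(x)\Gamma(t,x-y_0)}{(\log t)^2}
\Big(1+O\Big(\frac\beta{\log t}\Big)\Big).
\]
Since $\beta\,\Gamma(t,x-y_0)\lesssim1/t$ and
$\Gamma(t,x-y_0)-\Gamma(t,x)=O(t^{-3/2})$, we obtain \eqref{eq:Ugauss}.

Now split the integral defining $M$ at $|y|=t^{1/4}$. In the outer region
$\phi(y)\gtrsim\log t$, so $M\lesssim t^{1/4}m_\phi+M_{1,\phi}/\log t$. Inserting this
and \eqref{eq:Ugauss} in Theorem \ref{thm:sol}(ii) gives the result.
\end{proof}

\section{Optimality of the rates}\label{sec:opt}

\subsection{Solutions}

Two data with the same harmonic mass are assigned the same profile $m_\phi U$, however
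$U$ is chosen. The next result therefore gives the optimality claims in Theorems
\ref{thm:sol} and \ref{thm:L1}.

\begin{prp}
For every $K$ there are two nonnegative data in $C_c(\Omega)$ with the same harmonic mass
such that the difference $w$ of their solutions satisfies, for all large $t$,
\[
\|w(t)\|_1\gtrsim t^{-1/2},\qquad
\sup_\Omega\frac{|w(t)|}\vt\gtrsim
\begin{cases}t^{-(d+1)/2},&d\ge3,\\ t^{-3/2}/\log t,&d=2.\end{cases}
\]
\end{prp}

\begin{proof}
The function $\chi(x)=x_1-\EE^0_x[(X_T)_1;T<\infty]$ is harmonic in $\Omega$, equals
$x_1+O(1)$, and tends to $0$ along almost every path that hits $K$. It is not a multiple
of $\phi$, so there is $f\in C_c(\Omega)$ with $\int f\phi=0$ and $\int f\chi=1$. Take as
data the positive and negative parts of $f$, so that $w(t)=P_tf$. By Theorem
\ref{thm:L1}, $\|w(s)\|_1\lesssim(1+s)^{-1/2}$.

Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. Put $\rho=L\sqrt t$ and
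$g(x)=\chi(x)\zeta(x/\rho)$. For large $\rho$ we have $|\Delta g|\lesssim1/\rho$ and
$\int fg=1$. By Dynkin's formula and the symmetry of $P_s$,
\[
\int_\Omega w(t)g=1+\int_0^t\!\!\int_\Omega w(s)\Delta g\dd s=1+O(1/L).
\]
Fix $L$ large. Since $|g|\lesssim\rho$, we get
$\int_{\Omega\cap B_{2\rho}}|w(t)|\gtrsim t^{-1/2}$. Both claims follow, because on
$B_{2\rho}$ we have $\vt\lesssim1$ if $d\ge3$ and $\vt\lesssim\log t$ if $d=2$.
\end{proof}

\subsection{The heat kernel}

\begin{proof}[Proof of Theorem \ref{thm:ker}(iii)]
Let $K=\overline{B_1}$ and $x=y$, so that $v=0$. We keep the notation of Proposition
\ref{prp:main} and write $\Pi=p_\Omega(t,x,x)/\Gamma(t,0)$. Since $S\le1$, it is enough
to find points $x$ for which $|\Pi-S(t)^2|\ge c\,\eps(t)$ when $t$ is large.

\medskip\noindent\emph{Dimensions $d=2,3$.}
Take $|x|=L\sqrt t$. By time reversal and \eqref{eq:density},
\[
1-\Pi\le2\,\EE[D_T;T\le t/2]\le2^{1+d/2}e^{-(|x|-1)^2/4t}\,\PP(T\le t)\le\tfrac12\PP(T\le t)
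\]
for a large fixed $L$. On the other hand, $1-S(t)^2\ge\PP(T\le t)$. Thus
$\Pi-S(t)^2\ge\frac12\PP(T\le t)$.

The expected time spent in $B_1$ before time $t$ is $\gtrsim t^{1-d/2}$. By the strong
Markov property, it is also $\lesssim\PP(T\le t)\int_0^t\min\{1,r^{-d/2}\}\dd r$. Hence
$\PP(T\le t)\gtrsim\eps(t)$.

\medskip\noindent\emph{Dimensions $d\ge4$.}
Fix $x$ with $\rho=|x|$ large. Now $\eta(t)=o(\eps(t))$. Optional stopping gives
$f(\xi)=1-\EE[Y_T;T\le\tau]$, and $\int Y_T\dd\nu=D_T$. Therefore
$\int\mathcal R\dd\nu=-\EE[D_T-1;T\le\tau]$. From \eqref{eq:middle}, \eqref{eq:fourier}
and \eqref{eq:bR} we obtain
\begin{equation}\label{eq:second}
S(t)^2-\Pi=2S(\tau)\,\EE[D_T-1;T\le\tau]-\frac{|b|^2}{2t}+o(\eps(t)).
\end{equation}
Here $S(\tau)\ge1/2$ and $|b|=|\EE[W_T;T\le\tau]|\le(\rho+1)\rho^{2-d}$. Moreover, on
$\{T\le\tau\}$,
\[
D_T-1\ge\log D_T\ge\frac d2\,\frac Tt-\frac{(\rho+1)^2}{4(t-T)} .
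\]

If $d=4$, then $\PP(s<T<\infty)=\EE[|X_s|^{-2};T>s]$ is comparable to $1/s$ for large
$s$. Integrating in $s$ gives $\EE[T;T\le\tau]\ge c\log t$ for large $t$. So
\eqref{eq:second} is at least $c\,t^{-1}\log t$.

If $d\ge5$, solving $\Delta w=-|x|^{2-d}$ outside the ball gives
$\EE[T;T<\infty]=(\rho^{4-d}-\rho^{2-d})/(2(d-4))$. Hence
\[
\liminf_{t\to\infty}t\,\EE[D_T-1;T\le\tau]\ge
\frac{d\,(\rho^{4-d}-\rho^{2-d})}{4(d-4)}-\frac{(\rho+1)^2\rho^{2-d}}4 .
\]
As $\rho\to\infty$, the right-hand side is equivalent to $\rho^{4-d}/(d-4)$, whereas
$|b|^2\lesssim\rho^{6-2d}=o(\rho^{4-d})$. For a large fixed $\rho$, \eqref{eq:second} is
therefore at least $c/t$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CGQ} J.~A. Ca\~nizo, A. G\'arriz and F. Quir\'os, Large-time estimates for the
Dirichlet heat equation in exterior domains, arXiv:2503.01492 (2025).

\bibitem{CMS} P. Collet, S. Mart\'inez and J. San Mart\'in, Asymptotic behaviour of a
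Brownian motion on exterior domains, \emph{Probab. Theory Related Fields} 116 (2000).

\bibitem{Da} E.~B. Davies, Non-Gaussian aspects of heat kernel behaviour,
\emph{J. London Math. Soc.} 55 (1997).

\bibitem{DR} J. Dom\'inguez-de-Tena and A. Rodr\'iguez-Bernal, Asymptotic behaviour of the
heat equation in an exterior domain with general boundary conditions I. The case of
integrable data, arXiv:2407.12406 (2024).

\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, Dirichlet heat kernel in the exterior of a
compact set, \emph{Comm. Pure Appl. Math.} 55 (2002).

\bibitem{GyS} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in
inner uniform domains}, Ast\'erisque 336 (2011).

\bibitem{He} L.~A. Herraiz, A nonlinear parabolic problem in an exterior domain,
\emph{J. Differential Equations} 142 (1998).

\bibitem{Ou} E.~M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton
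University Press, 2005.

\bibitem{PS} S.~C. Port and C.~J. Stone, \emph{Brownian Motion and Classical Potential
Theory}, Academic Press, 1978.

\bibitem{U1} K. Uchiyama, The transition density of Brownian motion killed on a bounded
set, \emph{J. Theoret. Probab.} 31 (2018); arXiv:1603.03902.

\bibitem{U2} K. Uchiyama, The Brownian hitting distributions in space-time of bounded sets
and the expected volume of the Wiener sausage for a Brownian bridge, arXiv:1406.1307.

\bibitem{Va} N.~Th. Varopoulos, Gaussian estimates in Lipschitz domains,
\emph{Canad. J. Math.} 55 (2003).

\bibitem{Zh} Q.~S. Zhang, The global behavior of heat kernels in exterior domains,
\emph{J. Funct. Anal.} 200 (2003).

\end{thebibliography}
\end{document}
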